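\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{problem}{Problem}
\newtheorem*{definition*}{Definition}

\def\RR{\mathbb{R}}
\def\WW{\mathcal{W}}

\title{Planar Posets:\\ On Representability by Circles and Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A poset is a circle order if it is isomorphic to a family of discs in the
plane, ordered by containment. It is a sphere order if the same holds with
balls of some dimension. A poset is planar if its diagram has an upward
drawing without crossings.

We answer the question whether every planar poset is a circle order. We
construct a finite planar poset which is not even a sphere order. The argument
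also shows that the product of chains $\mathbf 2\times\mathbf n\times\mathbf n$
is not a sphere order for $n\ge 6\cdot10^9$. This strengthens the theorem of
Felsner, Fishburn, and Trotter on $\mathbf n\times\mathbf n\times\mathbf n$,
and it needs no Ramsey theory.

The proofs start from an assumed representation. We send one ball to infinity
and let other balls grow until they touch. The growth factors obtained in this
way satisfy a cyclic chain of strict inequalities.
\end{abstract}

\section{Introduction}

The containment orders of intervals are exactly the posets of dimension at most
two. Circle orders and sphere orders are their analogues for discs and balls.
They have been studied since the 1980s; see the survey of Fishburn and
Trotter~\cite{FT}. Finite sphere orders are also the causal orders of finite
subsets of Minkowski space~\cite{BW,Meyer93}.

All posets in this paper are finite unless we say otherwise. We write
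$\mathbf n$ for the chain with $n$ elements, and products are ordered
coordinatewise. A poset is \emph{planar} if its cover relations can be drawn
as upward curves in the plane without crossings.

\begin{definition*}
A poset is a \emph{sphere order} if, for some $d$, one can assign a closed ball
$B_x\subset\RR^d$ to each element $x$ such that $x\le y$ holds exactly when
$B_x\subseteq B_y$. It is a \emph{circle order} if $d=2$ is possible.
\end{definition*}

Planarity and circles are closely related. A planar poset with a least and a
greatest element has dimension at most two~\cite{BFR}, so it is a circle order.
Scheinerman~\cite{Sch} proved that a graph is planar if and only if its
incidence poset is a circle order. Brightwell and Scheinerman~\cite{BS}
extended the representation to the bounded faces of a 3-connected plane graph.
General planar posets are less tame: both their dimension~\cite{Kelly} and
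their local dimension~\cite{BGT} are unbounded.

Is every planar poset a circle order? The question comes from the work on
containment orders surveyed in~\cite{FT}; we have not been able to determine
who asked it first.

Posets which are not circle orders were obtained by counting~\cite{AS} and from
crossing numbers~\cite{SSU}. Scheinerman and Wierman~\cite{SW} showed that the
infinite poset $\mathbb Z^3$ is not a circle order, and
Fon-Der-Flaass~\cite{FDF} showed that $\mathbf2\times\mathbf3\times\mathbb N$
is not a sphere order. The result closest to ours is due to Felsner, Fishburn,
and Trotter~\cite{FFT}. They used Ramsey theory to prove that
$\mathbf n\times\mathbf n\times\mathbf n$ is not a sphere order when $n$ is
sufficiently large. Recently Meyer~\cite{Meyer26} proved that the Boolean
lattice $\mathbf 2^6$ is not a sphere order. As far as we know, none of these
results yields a planar example, even for circles.

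\section{Overview}

Our main result is the following.

\begin{theorem}\label{thm:planar}
There is a planar poset $\WW$ with fewer than $2\cdot10^{20}$ elements which is
not a sphere order. In particular, not every planar poset is a circle order.
\end{theorem}

Our strategy has parallels in the work of Felsner and Scheucher~\cite{FS} on
non-circularizable arrangements of pseudocircles. They assume a realization,
let circles grow or shrink until touchings occur, and simplify the resulting
configuration by moving a point to infinity. For their arrangement
$\mathcal N_6^{i6:3}$ the contradiction is a cyclic chain of inequalities
between angles. For containment orders we move a whole ball to infinity. The
place of an angle is taken by the factor by which one ball has to grow until a
second one touches it from the inside. These tools are developed in
Section~\ref{sec:prelim}.

The poset $\WW$ is defined in Section~\ref{sec:woven}. It is a large grid in
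which two bundles of columns and two bundles of rows are woven: where two
bundles meet, only one of them continues. The faces contain small gadgets which
we call hooks.

In Section~\ref{sec:growth} we show that hooks force the balls to grow
geometrically along diagonals of the grid. Rapid growth is also central
in~\cite{FFT}, where it comes from passing to a homogeneous subgrid. Such a
step would destroy the hooks, so we derive the growth directly.

In Section~\ref{sec:main} we assign a width to each bundle. Where two bundles
meet, the one which continues turns out to be wider than the one which stops.
Going once around the four meetings proves Theorem~\ref{thm:planar}. If
planarity is not required, two bundles suffice, and we obtain a second result.

\begin{theorem}\label{thm:product}
For $n\ge6\cdot10^9$, the poset $\mathbf2\times\mathbf n\times\mathbf n$ is not
a sphere order.
\end{theorem}

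The first factor is as small as possible, since $\mathbf n\times\mathbf n$ is a
circle order. We have not tried to optimize the other constants. Open problems
are collected in Section~\ref{sec:discussion}.

\section{Preliminaries: Basic Properties and Tools}\label{sec:prelim}

Fix a dimension $d$; we may assume $d\ge2$. The ball with center $m$ and radius
$\rho$ is identified with its support function
\[
 f(\theta)=\rho+\langle m,\theta\rangle ,
\]
whose arguments are the \emph{directions} $\theta\in S^{d-1}$. Let $L$ be the
vector space of all such functions, where $\rho$ may be negative. Containment
of balls is the pointwise order $\le$ on $L$. We write $f<f'$ if the inequality
is strict in every direction, and $f\parallel f'$ if neither $f\le f'$ nor
$f'\le f$. If $f\not\le f'$, then the directions with $f(\theta)>f'(\theta)$
form a nonempty open set. We call them the \emph{witnesses} of $f\not\le f'$.

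Consider the quadratic form
\[
 Q(f)=\rho^2-|m|^2=\max f\cdot\min f .
\]
Then $Q(f-f')>0$ if and only if $f<f'$ or $f'<f$, and $Q(f-f')<0$ if and only
if $f\parallel f'$.

A \emph{representation} of a poset is a map to $L$ which takes the relation $<$
to $<$ and incomparability to~$\parallel$. Every sphere order has one: increase
each radius by a sufficiently small constant times the number of elements below
it. Multiplying a representation by $-1$ gives a representation of the dual
poset.

\subsection{Charts}

Fix a direction $v$. Stereographic projection parametrizes the other directions
by vectors $\tau\in v^\perp$, namely
$\theta(\tau)=((|\tau|^2-1)v+2\tau)/(|\tau|^2+1)$. For $f\in L$ we have
\[
 (1+|\tau|^2)\,f(\theta(\tau))=f(v)\,|\tau|^2+2\langle m,\tau\rangle+f(-v).
\]
Working \emph{in the chart at $v$} means that every $f\in L$ is replaced by
this polynomial. This changes neither the sign of a function nor the ratio of
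two functions at a given direction. Witnesses can always be chosen different
from $v$.

The coefficient of $|\tau|^2$ is denoted by $\ell(f)$. It is linear and
monotone in $f$. We are free to rescale $\tau$ and to multiply all polynomials
by a common positive number. In this way we can prescribe one positive
coefficient $\ell(f)$ and one positive value $f'(\tau)$.

A nonnegative polynomial of the above form can be written as
$h+\ell(f)|\tau-\tau_0|^2$ with $h\ge0$. The triangle inequality therefore
gives the following.

\begin{fact}\label{fact:root}
If $f\ge0$, then any two points $\tau,\tau'$ of a chart satisfy
\[
 \bigl|\sqrt{f(\tau)}-\sqrt{f(\tau')}\bigr|\ \le\ \sqrt{\ell(f)}\;|\tau-\tau'|
 \ \le\ \sqrt{f(\tau)}+\sqrt{f(\tau')}.
\]
\end{fact}

\begin{lemma}[Two-Witness Lemma]\label{lem:two}
Let $x\le z$ and $c\le z$. Suppose that $\ell(z-x)\le k$ and $\ell(x-c)\ge1$ in
some chart. Then any two witnesses $\varphi,\psi$ of $c\not\le x$ satisfy
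\[
 |\varphi-\psi|\le4\sqrt{k+1}\,\sqrt{(z-x)(\varphi)}.
\]
\end{lemma}

\begin{proof}
Let $Z=z-x$ and $\lambda=\ell(Z)$. The function $z-c$ is nonnegative, it is
smaller than $Z$ at $\varphi$ and $\psi$, and $\ell(z-c)\ge\lambda+1$. By
Fact~\ref{fact:root},
\[
 \sqrt{\lambda+1}\,|\varphi-\psi|\le\sqrt{Z(\varphi)}+\sqrt{Z(\psi)}
 \le2\sqrt{Z(\varphi)}+\sqrt\lambda\,|\varphi-\psi| .
\]
It remains to note that $\sqrt{\lambda+1}-\sqrt\lambda\ge1/(2\sqrt{k+1})$.
\end{proof}

\subsection{Sending a Ball to Infinity}

Fix $\Omega\in L$. We use the classical conformal inversion of Minkowski space,
\[
 \sigma(f)=\frac{\Omega-f}{Q(\Omega-f)} ,
\]
for functions with $f<\Omega$ or $f\parallel\Omega$. Expanding the quadratic
form gives
\begin{equation}\label{eq:inv}
 Q(\sigma f-\sigma f')=\frac{Q(f-f')}{Q(\Omega-f)\,Q(\Omega-f')} .
\end{equation}

\begin{lemma}[Inversion Lemma]\label{lem:inv}
Let $x,y<\Omega$ and $w,w'\parallel\Omega$.
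\begin{enumerate}
\item[(a)] If $x<y$, then $\sigma x<\sigma y$. If $x\parallel y$, then
$\sigma x\parallel\sigma y$.
\item[(b)] If $w<w'$, then $\sigma w<\sigma w'$.
\item[(c)] If $x<w$, then $\sigma w\parallel\sigma x$. If $x\parallel w$, then
$\sigma w<\sigma x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two assertions with conclusion $\parallel$ follow from~\eqref{eq:inv}.

Let $a=\Omega-f$, and let $R_a$ be the $Q$-orthogonal reflection with
$R_a(a)=-a$. The derivative of $\sigma$ at $f$ is $-R_a/Q(a)$. The reflection
either preserves or exchanges the cones $\{h>0\}$ and $\{h<0\}$. If $a>0$, it
exchanges them. If $Q(a)<0$, it fixes a positive function, so it preserves
them. In both cases the derivative maps positive functions to positive
functions. The segment from $x$ to $y$ stays below $\Omega$. If $w<w'$, the
segment from $w$ to $w'$ stays incomparable to $\Omega$. Integration along
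these segments proves the rest of (a) and~(b).

Finally let $x\parallel w$, and put $x_t=(1-t)x+t\Omega$ for $0\le t<1$. Since
$x\le x_t<\Omega$, we have $x_t\parallel w$. By~\eqref{eq:inv}, the function
$\sigma x_t-\sigma w$ has no zero, so its sign does not depend on $t$. The sign
is positive for $t$ close to $1$, because $\sigma x_t=\sigma x/(1-t)$ and
$\sigma x>0$.
\end{proof}

\subsection{Growing a Ball until It Touches}

A \emph{frame} is a pair $\omega<\Omega$. The \emph{normal form} of $f$ is
$\hat f=\sigma f-\sigma\omega$. If $\omega<x<\Omega$, then $\hat x>0$, that is,
$\hat x$ is a ball with the origin in its interior. For two such elements
$x,y$, let the ball $K\hat y$ grow with the parameter $K$, and stop when itcontains $\hat x$. At this moment the two balls touch or coincide, and $K$
equals
\[
 M(x,y)=\max_\theta\frac{\hat x(\theta)}{\hat y(\theta)} .
\]
This is the order gauge underlying Thompson's metric~\cite{Th}. Its definition
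treats $\omega$ and $\Omega$ differently, but the result is symmetric.

\begin{lemma}[Duality Lemma]\label{lem:dual}
Let $M^*$ be defined by the frame $-\Omega<-\omega$. Then $M^*(-y,-x)=M(x,y)$.
\end{lemma}

\begin{proof}
The number $M(x,y)$ is the largest root of
\[
 Q(K\hat y-\hat x)=K^2Q(\hat y)
 -K\bigl(Q(\hat x)+Q(\hat y)-Q(\hat x-\hat y)\bigr)+Q(\hat x).
\]
Write $[ff']$ for $Q(f-f')$. We apply~\eqref{eq:inv} and multiply by
$[x\Omega][y\Omega][\omega\Omega]$. This gives
\[
 K^2[\omega y][x\Omega]
 -K\bigl([\omega x][y\Omega]+[\omega y][x\Omega]-[xy][\omega\Omega]\bigr)
 +[\omega x][y\Omega].
\]
The polynomial does not change when $(\omega,x,y,\Omega)$ is replaced by
$(-\Omega,-y,-x,-\omega)$.
\end{proof}

\section{The Woven Grid}\label{sec:woven}

Let
\[
 g=4\cdot10^8,\qquad N=14g,\qquad I_1=[4g,6g],\qquad I_2=[8g,10g].
\]
The \emph{grid points} are the pairs $(i,j)\in\{0,\dots,N\}^2$; such a point
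lies in column $i$ and row $j$. The \emph{grid arcs} lead from $(i,j)$ to
$(i+1,j)$ and to $(i,j+1)$. We call the four sets $I_k\times I_l$ the
\emph{squares}. An arc is \emph{inner} if its midpoint lies in the interior of
a square. A row or column is \emph{full} if its index is not in the interior of
$I_1$ or $I_2$. Full rows and columns contain no inner arcs.

\subsection{Gridded Posets and Hooks}

A poset is \emph{gridded} if the grid points are among its elements and
\begin{enumerate}
\item[(G1)] $(i,j)\le(i',j')$ implies $i\le i'$ and $j\le j'$;
\item[(G2)] every grid arc which is not inner is a relation.
\end{enumerate}
From a gridded poset $R$ we obtain two others. The \emph{transpose} $R^T$
arises by relabeling $(i,j)$ as $(j,i)$. The poset $R^*$ is the dual of $R$,
with $(i,j)$ relabeled as $(N-i,N-j)$.

Let $s<t$ be grid points. A \emph{hook at $(s,t)$} is a pair of elements $w<w'$
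with $s<w$ and $t<w'$ such that
\begin{itemize}
\item no grid point is above $w$,
\item every grid point below $w$ is coordinatewise at most $s$, and
\item every grid point below $w'$ is coordinatewise at most $t$.
\end{itemize}
A gridded poset is \emph{hooked} if the following holds for each unit cell
$[i,i+1]\times[j,j+1]$ outside the squares: there is a hook at
$((i,j),(i+1,j))$ and a hook at $((i,j),(i,j+1))$.

Given a representation of a gridded poset, we always use the frame formed by
$\omega=(g,g)$ and $\Omega=(13g,13g)$. We write $x_{i,j}$ for the normal form
of the grid point $(i,j)$ when this point is below $\Omega$. Grid points also
serve directly as arguments of $M$. By (G2), a point of a full row or column
is below $\Omega$ if both coordinates are less than $13g$. If moreover it is
different from $\omega$ and both coordinates are at least $g$, then it is above
$\omega$ and its normal form is positive.

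Both elements of a hook at $(s,t)$ with $t<\Omega$ are incomparable to
$\Omega$. Hence the Inversion Lemma turns the hook into the following
configuration.

\begin{fact}\label{fact:hook}
If there is a hook at $(s,t)$ with $t<\Omega$, then there are $c\le c'$ in $L$
with $c\not\le\hat s$ and $c'\not\le\hat t$ such that, for all grid points
$u<\Omega$:
\begin{itemize}
\item $c\le\hat u$ if some coordinate of $u$ exceeds that of $s$;
\item $c'\le\hat u$ if some coordinate of $u$ exceeds that of $t$.
\end{itemize}
\end{fact}

\subsection{Construction of $\WW$}

Start with all grid arcs. Delete the vertical inner arcs of $I_1\times I_2$ and
of $I_2\times I_1$. Delete the horizontal inner arcs of $I_1\times I_1$ and of
$I_2\times I_2$. The bounded faces of the remaining plane digraph are
rectangles; see Figure~\ref{fig:woven}.

Consider a face $[a,a']\times[b,b']$ which is not contained in one of the two
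\emph{lower squares} $I_1\times I_1$ and $I_2\times I_1$. We add new vertices
$w$ at $(a+\frac12,b+\frac18)$ and $w'$ at $(a'-\frac18,b+\frac14)$, together
with the arcs
\[
 (a,b)\to w,\qquad w\to w',\qquad (a',b)\to w' .
\]
We also add the same gadget with the roles of the two coordinates exchanged. It
is attached to $(a,b)$ and $(a,b')$. In each face of the two lower squares we
instead add the images of these two gadgets under the half-turn about the
center of the face, with all arcs reversed. The poset $\WW$ is the reachability
order of the resulting digraph.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.38]
\draw[gray!45,step=0.5] (0,0) grid (14,14);
\foreach \a/\b in {4/4,8/8}{
 \fill[white] (\a,\b) rectangle (\a+2,\b+2);
 \foreach \t in {0.5,1,1.5}{\draw[thick] (\a+\t,\b)--(\a+\t,\b+2);}
 \draw[thick] (\a,\b) rectangle (\a+2,\b+2);}
\foreach \a/\b in {4/8,8/4}{
 \fill[white] (\a,\b) rectangle (\a+2,\b+2);
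 \foreach \t in {0.5,1,1.5}{\draw[thick] (\a,\b+\t)--(\a+2,\b+\t);}
 \draw[thick] (\a,\b) rectangle (\a+2,\b+2);}
\fill (1,1) circle (0.2) node[above right]{$\omega$};
\fill (13,13) circle (0.2) node[below left]{$\Omega$};
\node[below] at (5,0){$I_1$}; \node[below] at (9,0){$I_2$};
\node[left] at (0,5){$I_1$}; \node[left] at (0,9){$I_2$};
\end{tikzpicture}
\hspace{1.5cm}
\begin{tikzpicture}[scale=4,>=stealth]
\draw[gray] (0,0) rectangle (1,1);
\coordinate (o) at (0,0); \coordinate (r) at (1,0); \coordinate (u) at (0,1);
\coordinate (w1) at (.5,.125); \coordinate (w2) at (.875,.25);
\coordinate (v1) at (.125,.5); \coordinate (v2) at (.25,.875);
\foreach \p/\q in {o/w1,w1/w2,r/w2,o/v1,v1/v2,u/v2}
 {\draw[->,thick,shorten >=2pt] (\p)--(\q);}
\foreach \p in {o,r,u,w1,w2,v1,v2}{\fill (\p) circle (0.015);}
\node[above] at (w1){$w$}; \node[above] at (w2){$w'$};
\node[below] at (o){$(a,b)$}; \node[below] at (r){$(a',b)$};
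\node[above] at (u){$(a,b')$};
\end{tikzpicture}
\caption{Left: the woven grid. Right: a face with its two hooks.}
\label{fig:woven}
\end{figure}

Each gadget lies in its face. The two gadgets of a face are separated by a line
of slope~$1$ through their common corner. So the straight-line drawing has no
crossings. The sum of the coordinates increases along every arc, and a rotation
by $45^\circ$ makes the drawing upward. Hence $\WW$ is planar. It has at most
$5(N+1)^2<2\cdot10^{20}$ elements.

A directed path between grid points cannot pass through a gadget. Therefore
$\WW$ is gridded, and the gadgets outside the lower squares are hooks. In
particular, $\WW$ is hooked. The poset $\WW^*$ is built on the same grid arcs
as $\WW$. In both $\WW$ and $\WW^*$, the faces of the two \emph{upper squares}
$I_1\times I_2$ and $I_2\times I_2$ carry hooks.

\section{Hooks Force Growth}\label{sec:growth}

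In this section we fix a representation of a hooked gridded poset. Let
$\delta=10^{-3}$ and $\varepsilon=\delta^2$. The first lemma says that there is
no direction in which a step to the next row is negligible compared with the
distance from row~$0$.

\begin{lemma}[Step Lemma]\label{lem:step}
Let the columns $i,\dots,i+5$ be full, with $i+5\le12g$, and let $1\le j<12g$.
Then
\[
 x_{i+4,j+1}-x_{i,j}\ \ge\ \varepsilon\,(x_{i,j}-x_{i+5,0}).
\]
\end{lemma}

\begin{proof}
Put $q_k=x_{i+k,0}$, $y_k=x_{i+k,j}$, and $z_k=x_{i+k,j+1}$. All arcs between
the six columns are present, so these elements are ordered coordinatewise.

Suppose for a contradiction that the inequality fails at a direction $v$. Since
$z_4>y_0$, we have $(y_0-q_5)(v)>0$. We work in the chart at $v$, scaled such
that $\ell(y_0-q_5)=1$. Then $\ell(z_4-y_0)<\varepsilon$, and
Fact~\ref{fact:root} shows:
\begin{equation}\label{eq:lip}
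 \text{if } y_0\le f\le f'\le z_4,\text{ then } \sqrt{f'-f}\text{ is
 $\delta$-Lipschitz.}
\end{equation}
Let $\beta$ be a witness of $q_1\not\le z_0$, and define
$S(f)=f(\beta)-q_1(\beta)$. Then $S$ is monotone, $S(z_0)<0$, and $S(y_1)>0$.
We also normalize $S(y_4)=1$.

\medskip\noindent\emph{Claim 1. Let $2\le k\le4$. If $q_k(\tau)>y_1(\tau)$,
then $|\tau-\beta|\le3\sqrt{S(y_k)}$.}

The function $E=y_k-q_k$ is nonnegative, and $\ell(E)\ge1$. We have
$E(\beta)\le S(y_k)$ and $E(\tau)<(y_k-y_1)(\tau)$. Moreover,
$(y_k-y_1)(\beta)\le S(y_k)$. By Fact~\ref{fact:root} and~\eqref{eq:lip},
\[
 |\tau-\beta|\le\sqrt{E(\beta)}+\sqrt{E(\tau)}
 \le2\sqrt{S(y_k)}+\delta|\tau-\beta| ,
\]
and the claim follows.

\medskip\noindent\emph{Claim 2. If $1\le k\le3$, then $S(z_k)\le3S(y_{k+1})$.}

Let $\alpha$ be a witness of $q_{k+1}\not\le z_k$. Claim~1 gives
$|\alpha-\beta|\le3\sqrt{S(y_{k+1})}$. At $\alpha$ we have
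$z_k-y_1<y_{k+1}-y_1$. Using~\eqref{eq:lip} on both sides, we get
\[
 \sqrt{S(z_k)-S(y_1)}\le(1+6\delta)\sqrt{S(y_{k+1})} .
\]
Since $S(y_1)\le S(y_{k+1})$, this proves the claim.

\medskip\noindent\emph{Claim 3. $S(y_2)\le12\delta\,S(z_3)$.}

The hook at $((i+2,j),(i+3,j))$ provides a function $c$ with $c\not\le y_2$,
$c\le q_3$, and $c\le z_0$ (Fact~\ref{fact:hook}). Let $\varphi$ be a witness
of $c\not\le y_2$. Then $q_3(\varphi)>y_1(\varphi)$, so
$|\varphi-\beta|\le3\sqrt{S(z_3)}$ by Claim~1. At $\varphi$ we have
$z_3-z_0<z_3-y_2$, while $(z_3-z_0)(\beta)>S(z_3)$. Now~\eqref{eq:lip} yields
\[
 (1-6\delta)\sqrt{S(z_3)}\le\sqrt{S(z_3)-S(y_2)} .
\]
Squaring gives the claim.

\medskip
Claims 2 and 3 together show that
\[
 S(y_1)\le S(z_1)\le3S(y_2)\le36\delta\,S(z_3)\le108\delta=0.108 .
\]
Hence $Z=z_1-y_1$ satisfies $\sqrt{Z(\beta)}<0.33$.

Now we use the hook at $((i+3,j),(i+4,j))$. It provides $c\le c'$ with
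\[
 c\not\le y_3,\qquad c\le q_4,\qquad c'\not\le y_4,\qquad c'\le z_1,\qquad
 c'\le q_5 .
\]
Let $\varphi$ and $\psi$ be witnesses of $c\not\le y_3$ and $c'\not\le y_4$,
respectively. Claim~1 gives $|\varphi-\beta|\le3$, so
$\sqrt{Z(\varphi)}<0.333$. Both points are witnesses of $c'\not\le y_1$. We
have $\ell(Z)\le\varepsilon$ and $\ell(y_1-c')\ge\ell(y_0-q_5)=1$. The
Two-Witness Lemma therefore gives $|\varphi-\psi|<2$, and so $|\psi-\beta|<5$.

Since $y_4(\psi)<c'(\psi)\le z_1(\psi)$, we have $y_4-y_1<Z$ at $\psi$.
By~\eqref{eq:lip},
\[
 \sqrt{1-S(y_1)}=\sqrt{(y_4-y_1)(\beta)}\le\sqrt{Z(\beta)}+10\delta<0.34 .
\]
This contradicts $S(y_1)\le0.108$.
\end{proof}

The transpose of a hooked poset is hooked, so the Step Lemma also holds with
rows and columns exchanged. We combine the two versions to get rid of row~$0$.

\begin{lemma}[Growth Lemma]\label{lem:growth}
Let the columns $i,\dots,i+g$ be full, with $i\le11g$, and let $1\le j\le11g$.
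Then $2^{39}\,x_{i,j}\le x_{i+g,j+g}$.
\end{lemma}

\begin{proof}
Let $h=g/10=4\cdot10^7$ and $\eta=(1+\varepsilon)^{-h}$. Since
$(1+\varepsilon)^{1/\varepsilon}\ge2$, we have $\eta\le2^{-40}$. Put
$D_k=x_{i+5k,j+5k}$ and $e=x_{i+5h,0}$. For $0\le k<h$, the Step Lemma and
monotonicity give $D_{k+1}-D_k\ge\varepsilon(D_k-e)$. Hence
$D_h-e\ge(1+\varepsilon)^h(D_0-e)$, that is,
\[
 x_{i,j}\le(1-\eta)\,e+\eta\,x_{i+5h,j+5h}.
\]
The rows $0,\dots,5h$ are full. The transposed argument, started at the point
$(i+5h,0)$, gives
\[
 e\le(1-\eta)\,x_{0,5h}+\eta\,x_{i+10h,5h}.
\]
Here $x_{0,5h}\le0$, because $(0,5h)<\omega$. The function $X=x_{i+g,j+g}$ is
positive, and it is above both $x_{i+5h,j+5h}$ and $x_{i+10h,5h}$. Therefore
$e\le\eta X$ and $x_{i,j}\le2\eta X$.
\end{proof}

We call a representation of a gridded poset \emph{expanding} if
\[
 M\bigl((i,j),(i+g,j+g)\bigr)\le\tfrac14
\]
whenever $2g\le i,j\le11g$ and the columns $i,\dots,i+g$ and the rows
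$j,\dots,j+g$ are full. By the Growth Lemma, representations of hooked posets
are expanding. The property is preserved under transposition. By the Duality
Lemma, it is also preserved when we pass from $R$ to $R^*$ and multiply the
representation by $-1$.

\section{Non-representability of the Two Posets}\label{sec:main}

For $a,b\in\{4g,8g\}$ we define
\begin{align*}
 V(a,b)&=M\bigl((a+2g-1,\ b-2g),\ (a+1,\ b+4g)\bigr),\\
 H(a,b)&=M\bigl((b-2g,\ a+2g-1),\ (b+4g,\ a+1)\bigr).
\end{align*}
We think of $V(a,b)$ as the width of the bundle of columns between $a$ and
$a+2g$, measured where it meets the rows between $b$ and $b+2g$. It records how
far a low point of the last column protrudes from a high point of the first
column. The number $H(a,b)$ is the corresponding width of a bundle of rows.

Transposition exchanges $V$ and $H$. By the Duality Lemma, the widths in $R^*$
are
\begin{equation}\label{eq:star}
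 V^*(a,b)=V(12g-a,\,12g-b),\qquad H^*(a,b)=H(12g-a,\,12g-b).
\end{equation}

\begin{fact}\label{fact:start}
In a representation of a hooked gridded poset, $H(b,4g)>2^{39}$ for
$b\in\{4g,8g\}$.
\end{fact}

Indeed, the Growth Lemma gives
$x_{2g,b+2g-1}\ge x_{2g,b+g+2}\ge2^{39}x_{g,b+2}$. At a witness of
$x_{g,b+2}\not\le x_{8g,b+1}$, this is larger than $2^{39}x_{8g,b+1}$.

\subsection{Transferring Width from Columns to Rows}

We need two lemmas on small configurations of balls. The first one shows that a
large width can be detected in any direction of a certain kind.

\begin{lemma}[Detection Lemma]\label{lem:detect}
Let $0<q\le q'$ and $0<x$. Let $\gamma$ and $\beta$ be directions with
$x(\gamma)\ge4q'(\gamma)$ and $q(\beta)>x(\beta)$. Then
\[
 q'\le14\,\frac{q'(\beta)}{q(\beta)}\,(q+x).
\]
\end{lemma}

\begin{proof}
Use the chart at $\gamma$ with $\ell(x)=4$ and $q(\beta)=1$. Then
$\ell(q)\le\ell(q')\le1$ and $x(\beta)<1$. Put $A=q'(\beta)\ge1$, and consider
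a point $\tau$ at distance $t$ from $\beta$. At this point,
Fact~\ref{fact:root} gives
\[
 \sqrt q\ge1-t,\qquad \sqrt x\ge2t-1,\qquad \sqrt{q'}\le\sqrt A+t .
\]
Hence $2\sqrt q+\sqrt x\ge1$ and $\sqrt q+\sqrt x\ge t$. By the Cauchy--Schwarz
inequality, $5(q+x)\ge1$ and $2(q+x)\ge t^2$. It follows that
$q'\le2A+2t^2\le(10A+4)(q+x)\le14A(q+x)$ at $\tau$. By continuity, the
inequality also holds at $\gamma$.
\end{proof}

The second lemma describes the effect of a hook which spans a whole bundle.

\begin{lemma}[Hook Lemma]\label{lem:hook}
Let $0<q\le q'\le e$ and $0<x\le z$, and let $y\ge x,q'$. Suppose that there
are $c\le c'$ with
\[
 c\not\le x,\qquad c\le q,\qquad c'\not\le y,\qquad c'\le z,\qquad c'\le e .
\]
Let $v$ and $\beta$ be directions with $x(v)\ge4e(v)$ and $q(\beta)>z(\beta)$.
Then
\[
 \frac{q'(\beta)}{q(\beta)}\le2^{14}\left(\frac{z(v)}{x(v)}\right)^3 .
\]
\end{lemma}

\begin{proof}
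Let $r=z(v)/x(v)\ge1$. Use the chart at $v$ with $\ell(x)=4$ and $q(\beta)=1$.
Then $\ell(z)=4r$, and $\ell(q)$, $\ell(q')$, and $\ell(c')$ are at most~$1$.
Moreover, $x(\beta)\le z(\beta)<1$.

Let $\varphi$ be a witness of $c\not\le x$. Then $x(\varphi)<q(\varphi)$, and
Fact~\ref{fact:root} gives
\[
 2|\varphi-\beta|\le\sqrt{x(\varphi)}+\sqrt{x(\beta)}\le\sqrt{q(\varphi)}+1
 \le2+|\varphi-\beta| .
\]
So $|\varphi-\beta|\le2$, and therefore
$\sqrt{z(\varphi)}\le1+4\sqrt r\le5\sqrt r$.

Let $\psi$ be a witness of $c'\not\le y$. Both $\varphi$ and $\psi$ are
witnesses of $c'\not\le x$. The Two-Witness Lemma with $k=4r-1$ gives
$|\varphi-\psi|\le40r$, whence $|\psi-\beta|\le42r$. Since
$q'(\psi)\le y(\psi)<c'(\psi)\le z(\psi)$, two more applications of
Fact~\ref{fact:root} yield
\[
 \sqrt{q'(\beta)}\le\sqrt{z(\psi)}+42r\le1+84r^{3/2}+42r\le2^7r^{3/2}.
 \qedhere
\]
\end{proof}

A wide bundle of columns thus forces a large step at \emph{every} row that
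carries a hook across it. All these steps can be measured in one direction, so
they multiply.

\begin{lemma}[Transfer Lemma]\label{lem:transfer}
Consider an expanding representation of a gridded poset, and let
$a,b\in\{4g,8g\}$. Suppose that
\begin{enumerate}
\item[(i)] $(a+1,2g)<(a+1,8g)$, and
\item[(ii)] for $b<j<b+2g$ we have $(a,j)<(a+2g,j)$, and there is a hook at
this pair.
\end{enumerate}
If $V(a,4g)\ge2^{38}$, then $H(b,a)>V(a,4g)$.
\end{lemma}

\begin{proof}
Write $W=V(a,4g)$. We use the functions
\begin{gather*}
 q=x_{a+1,2g},\qquad q'=x_{a+2g-1,2g},\qquad e=x_{a+2g+1,2g},\qquad
 E=x_{a+3g+1,3g},\\
 p=x_{a+1,8g},\qquad o=x_{a+4g,b+1},\qquad
 u_j=x_{a-2g,j},\qquad y_j=x_{a+2g,j},
\end{gather*}
where $4g\le j\le10g$. Each of them belongs to a full row or column and is
positive. By definition,
\[
 W=\max\frac{q'}{p},\qquad H(b,a)=\max\frac{u_{b+2g-1}}{o}.
\]
The $u_j$ form an increasing chain. Paths along full rows and columns show that
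$q\le q'\le e$, $q'\le y_j$, $u_{8g}\le p$, and $E\le o$. Assumption (i) says
that $q\le p$. Since the representation is expanding, $4e\le E$.

By (G1) we can choose witnesses
\[
 \beta\ \text{ of }\ q\not\le u_{10g},\qquad
 \gamma\ \text{ of }\ u_{8g}\not\le E,\qquad
 v\ \text{ of }\ u_{b+2}\not\le o .
\]
Then $q(\beta)>u_j(\beta)$ for all $j$, and $u_{8g}(\gamma)\ge4q'(\gamma)$.
Apply the Detection Lemma with $x=u_{8g}$. Since $q+u_{8g}\le2p$, we obtain
\begin{equation}\label{eq:W}
 W\le28\,\frac{q'(\beta)}{q(\beta)} .
\end{equation}

Now let $b+2\le j\le b+2g-2$. We have $u_j\le x_{a,j}\le y_j$, by (G2) and
(ii). By Fact~\ref{fact:hook}, the hook at $((a,j),(a+2g,j))$ provides
$c\le c'$ with
\[
 c\not\le u_j,\qquad c\le q,\qquad c'\not\le y_j,\qquad c'\le u_{j+1},\qquad
 c'\le e .
\]
Moreover, $u_j(v)>o(v)\ge4e(v)$. So the Hook Lemma applies with $x=u_j$,
$z=u_{j+1}$, and $y=y_j$. Together with~\eqref{eq:W}, it gives
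\[
 W\le2^{19}\left(\frac{u_{j+1}(v)}{u_j(v)}\right)^3 .
\]
As $W\ge2^{38}$, it follows that $u_{j+1}(v)/u_j(v)\ge W^{1/6}$. Multiplying
these $2g-3$ inequalities, we get
\[
 H(b,a)\ge\frac{u_{b+2g-1}(v)}{o(v)}>\frac{u_{b+2g-1}(v)}{u_{b+2}(v)}
 \ge W^{(2g-3)/6}>W. \qedhere
\]
\end{proof}

\subsection{Non-representability of $\WW$}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Planarity and the size of $\WW$ were verified in Section~\ref{sec:woven}.
Suppose for a contradiction that $\WW$ has a representation. Since $\WW$ is
hooked, the representation is expanding. So are the induced representations of
$\WW^T$, $\WW^*$, and $(\WW^*)^T$.

In $\WW$ and in $\WW^*$, the hypotheses (i) and (ii) of the Transfer Lemma hold
for $(a,b)=(4g,8g)$. Indeed, the vertical arcs of $I_1\times I_1$ are present,
and $I_1\times I_2$ has its horizontal arcs and its hooks.

In $\WW^T$ and in $(\WW^*)^T$, the hypotheses hold for $(a,b)=(8g,8g)$. Indeed,
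before transposing, the horizontal arcs of $I_1\times I_2$ are present, and
$I_2\times I_2$ has its vertical arcs and its hooks.

We translate the four conclusions to $\WW$, using~\eqref{eq:star}:
\[
\begin{array}{ll}
 \text{from }\WW^T: & H(8g,4g)<V(8g,8g),\\[2pt]
 \text{from }\WW^*: & V(8g,8g)<H(4g,8g),\\[2pt]
 \text{from }(\WW^*)^T: & H(4g,8g)<V(4g,4g),\\[2pt]
 \text{from }\WW: & V(4g,4g)<H(8g,4g).
\end{array}
\]
Each inequality is valid provided that its left side is at least $2^{38}$. For
the first one this is ensured by Fact~\ref{fact:start}, and for each of the
others by its predecessor. Hence $H(8g,4g)<H(8g,4g)$, which is absurd.
\end{proof}

\subsection{Non-representability of $\mathbf2\times\mathbf n\times\mathbf n$}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Subposets of sphere orders are sphere orders, and $N+1<6\cdot10^9$. It is
therefore enough to consider $R=\{0,1\}\times\{0,\dots,N\}^2$. We regard the
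elements $(0,i,j)$ as the grid points. Then $R$ is gridded and all grid arcs
are relations. For any grid points $(i,j)<(i',j')$, the elements $(1,i,j)$ and
$(1,i',j')$ form a hook at this pair. In particular, $R$ is hooked.

Suppose for a contradiction that $R$ has a representation. It is expanding, and
$H(4g,4g)>2^{39}$ by Fact~\ref{fact:start}. The Transfer Lemma with $a=b=4g$
applies first to $R^T$ and then to $R$. This gives
$H(4g,4g)<V(4g,4g)<H(4g,4g)$.
\end{proof}

\section{Further Results and Discussion}\label{sec:discussion}

If the radius is read as time and the center as position, then containment of
balls becomes the causal order of Minkowski space. Each vertex of the digraph
defining $\WW$ has at most four grid arcs and at most six gadget arcs. Thus
Theorem~\ref{thm:planar} has the following reformulation.

\begin{corollary}
There is a finite causal set whose diagram is upward planar and has maximum
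degree at most $10$, and which has no order embedding into a Minkowski space of
any dimension.
\end{corollary}

Two of the four inequalities in the proof of Theorem~\ref{thm:planar} come from
reversed hooks, and these create many minimal elements. Planar posets with a
least element have dimension at most three~\cite{TM}. By
Theorem~\ref{thm:product}, or already by~\cite{FFT}, this alone does not
provide a representation.

\begin{problem}
Is every planar poset with a least element a circle order?
\end{problem}

The size of our examples is mostly due to the small constant in the Step Lemma.
We expect that much smaller ones exist.

\begin{problem}
Determine the smallest height of a planar poset which is not a circle order,
and the smallest $n$ for which $\mathbf2\times\mathbf n\times\mathbf n$ is not
a circle order.
\end{problem}

\begin{thebibliography}{99}
\small

\bibitem{AS} N.~Alon and E.~R. Scheinerman, Degrees of freedom versus dimension
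for containment orders, \emph{Order} 5 (1988), 11--16.

\bibitem{BFR} K.~A. Baker, P.~C. Fishburn, and F.~S. Roberts, Partial orders of
dimension 2, \emph{Networks} 2 (1972), 11--28.

\bibitem{BGT} B.~Bosek, J.~Grytczuk, and W.~T. Trotter, Local dimension is
unbounded for planar posets, arXiv:1712.06099.

\bibitem{BS} G.~R. Brightwell and E.~R. Scheinerman, Representations of planar
graphs, \emph{SIAM J. Discrete Math.} 6 (1993), 214--229.

\bibitem{BW} G.~Brightwell and P.~Winkler, Sphere orders, \emph{Order} 6
(1989), 235--240.

\bibitem{FFT} S.~Felsner, P.~C. Fishburn, and W.~T. Trotter, Finite three
dimensional partial orders which are not sphere orders, \emph{Discrete Math.}
201 (1999), 101--132.

\bibitem{FS} S.~Felsner and M.~Scheucher, Arrangements of pseudocircles: On
circularizability, arXiv:1712.02149.

\bibitem{FT} P.~C. Fishburn and W.~T. Trotter, Geometric containment orders: a
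survey, \emph{Order} 15 (1999), 167--182.

\bibitem{FDF} D.~G. Fon-Der-Flaass, A note on sphere containment orders,
\emph{Order} 10 (1993), 143--145.

\bibitem{Kelly} D.~Kelly, On the dimension of partially ordered sets,
\emph{Discrete Math.} 35 (1981), 135--156.

\bibitem{Meyer93} D.~A. Meyer, Spherical containment and the Minkowski
dimension of partial orders, \emph{Order} 10 (1993), 227--237.

\bibitem{Meyer26} D.~A. Meyer, The Boolean lattice $\mathcal B_6$ is not a
sphere order, arXiv:2610.02329.

\bibitem{Sch} E.~R. Scheinerman, A note on planar graphs and circle orders,
\emph{SIAM J. Discrete Math.} 4 (1991), 448--451.

\bibitem{SW} E.~R. Scheinerman and J.~C. Wierman, On circle containment orders,
\emph{Order} 4 (1988), 315--318.

\bibitem{SSU} J.~B. Sidney, S.~J. Sidney, and J.~Urrutia, Circle orders,
$n$-gon orders and the crossing number, \emph{Order} 5 (1988), 1--10.

\bibitem{Th} A.~C. Thompson, On certain contraction mappings in a partially
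ordered vector space, \emph{Proc. Amer. Math. Soc.} 14 (1963), 438--443.

\bibitem{TM} W.~T. Trotter and J.~I. Moore, The dimension of planar posets,
\emph{J. Combin. Theory Ser. B} 22 (1977), 54--67.

\end{thebibliography}
\end{document}
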